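# Multiplicities of persistence modules in subquartic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any fixed tame poset, a persistence module of dimension $n$ can be decomposed into indecomposables with $\tilde O(n^{\omega+1})$ expected operations in an algebraically closed field, where $\omega<2.373$ is an exponent of matrix multiplication. A single algorithm covers all tame posets, and more generally all tame triangular algebras, without using a classification of their indecomposables. Over any wild poset, by contrast, testing isomorphism is at least as hard as deciding the solvability of a general linear matrix equation $\sum_iA_iXB_i=C$. The interval summands over 2D-grids escape this obstruction. We compute all interval multiplicities of an arbitrary two-parameter module with $n$ generators and relations, or of the homology of a bifiltration with $n$ simplices, in $O(n^{\omega+1}\log n)$ operations over any field.

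## 1 Introduction

One-parameter persistent homology is useful because its decomposition into intervals can be computed by matrix reduction. The same holds over zigzag posets, where the barcode is obtained in matrix multiplication time [MMS].

Over an arbitrary finite poset, a persistence module $M$ is still determined by the multiplicities $d_M(L)$ of its indecomposable summands $L$. By Drozd's theorem [Dr], the poset is either *tame*, so that the indecomposables of each dimension lie in finitely many one-parameter families, or *wild*. This dichotomy describes how many indecomposables there are. We study what it implies about the cost of finding those that occur in a given module.

### 1.1 Notation conventions

The field $\Bbbk$ is algebraically closed, except in Section 5.2, where it is arbitrary. Modules are finite-dimensional. "Generic" means "in a nonempty Zariski open set".

An algebra $A$ is *triangular* if it is given by a finite quiver without oriented cycles, with admissible relations. Incidence algebras of finite posets are examples. We number the vertices so that arrows increase the number, and regard modules as covariant functors. We write $A(v,v')$ for the space of morphisms from $v$ to $v'$, and $P_v=A(v,-)$. Thus $P_v(v)=\Bbbk$, and $P_v(v')=0$ for $v'<v$.

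Fix $\omega\in(2,2.373)$ such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ field operations. The symbol $\tilde O$ suppresses powers of $\log n$. Constants may depend on a fixed algebra.

### 1.2 Purposes

Auslander–Reiten theory expresses $d_M(L)$ through dimensions of Hom-spaces [DM1, ANY]. For an interval module $V_I$, Asashiba and Liu [AL] turn this into an explicit rank formula. Their essential covers reduce some of these computations to zigzag persistence, and their criteria discard some intervals in advance. To obtain the whole function $d_M$, however, one must also discover which $L$ occur. A 2D-grid has exponentially many intervals, and even a fixed tame poset may have infinitely many families of indecomposables.

General polynomial-time methods [CIK] begin by computing $\operatorname{End}M$. This is a linear system with up to $n^2$ unknowns, which elimination solves in $O(n^{2\omega})$ operations. For presentations with distinct grades, Dey and Xin [DX] obtain $O(n^{2\omega+1})$. Repeated grades are treated in [DJK, DL].

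Better bounds are known in special situations. Dowbor and Mróz [DM2] solve the multiplicity problem for domestic canonical algebras in $O(n^4)$ operations, using the known indecomposables. The algorithms for interval summands in [DKM, KR], and the cubic algorithm in [DJK], find all of them when $M$ is interval-decomposable.

We address two questions. Does tameness alone give a faster decomposition algorithm? Over wild grids, can all interval summands be found without decomposing the rest of the module?

### 1.3 Our contributions

(1) The first question has a positive answer.

**Main result A (Theorem 4.7).** *Let $A$ be a fixed tame triangular algebra, for example the incidence algebra of a tame poset. Given an $A$-module $M$ of dimension $n$, a Las Vegas algorithm computes pairwise non-isomorphic indecomposables $L_i$ and an isomorphism $M\cong\bigoplus_iL_i^{m_i}$. It uses $\tilde O(n^{\omega+1})$ expected field operations, and $O(n)$ requests for a root of a univariate polynomial of degree $O(n)$. Isomorphism of two modules is decided within the same bound.*

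Some root finding is unavoidable, since the problem includes the Jordan normal form.

(2) No wild poset can be added to this statement without a corresponding advance in solving matrix equations.

**Main result B (Theorem 5.1).** *Fix a wild algebra $A$ and an integer $c$. Solvability of $\sum_{i=1}^cA_iXB_i=C$ in $n\times n$ matrices reduces, in $O(n^2)$ operations, to isomorphism of two $A$-modules of dimension $O(n)$.*

This is a reduction in the spirit of Roth [Ro], not an unconditional lower bound. For $c\ge3$ we know of no exact method for these equations with exponent below $4$; see [Si] for a survey.

(3) The second question has a positive answer for 2D-grids, whose size is now part of the input.

**Main result C (Theorem 5.4).** *Over any field, all interval summands of a two-parameter persistence module with $n$ generators and relations, together with their multiplicities, can be computed deterministically in $O(n^{\omega+1}\log n)$ operations.*

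Most of the work goes into (1). We insert the relations of $M$ in an order that every isomorphism respects. Tameness then allows all presentations built along the way to be transformed so that their off-diagonal blocks have rank $O(\log^2n)$. Consequently each of the $O(n)$ linear systems that we meet costs $\tilde O(n^\omega)$, although it has about $n^2$ unknowns.

Several ingredients have classical sources. Reducing subspaces that avoid a *bond* of submodules by means of pencils is due to Gabriel, Nazarova, Roiter, Sergeichuk and Vossieck [GNRSV]. That generic members of one-parameter families split off is a mechanism of the proofs in [Dr, CB]; we prove the version needed here. Our ordered bases follow Belitskii's algorithm [Se]. The solver combines quasiseparable matrices [EG] with nested dissection [Ge]. The search in (3) resembles the prefix search of [KM].

### 1.4 Organization

Section 2 sets up the reduction, and Section 3 derives the required consequences of tameness. Section 4 proves Main result A. Section 5 proves Main results B and C. Section 6 contains examples, and the appendix gives the linear solver.

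## 2 Preliminaries

**Definition 2.1.** An algebra $A$ is *tame* if, for each $d$, its indecomposables of dimension $d$ all occur in finitely many families $T\otimes_{\Bbbk[t]}\Bbbk[t]/(t-\lambda)$, where the bimodules $T$ are free of finite rank over $\Bbbk[t]$. It is *wild* if, for each finite-dimensional algebra $\Lambda$, tensoring with some finite-dimensional $A$–$\Lambda$-bimodule is exact, preserves indecomposability and reflects isomorphism classes. See [SS, Chapter XIX].

Until the end of Section 4, $A$ is tame and triangular.

**Definition 2.2.** A *pair* $Y=(P_Y,K_Y)$ consists of a projective module and a submodule $K_Y\subseteq\operatorname{rad}P_Y$. A morphism $Y\to Y'$ is a map $P_Y\to P_{Y'}$ carrying $K_Y$ into $K_{Y'}$. The summands $P_v$ in a fixed decomposition of $P_Y$ are the *generators* of $Y$.

Pairs form a Krull–Schmidt category. By uniqueness of projective covers, $Y\mapsto P_Y/K_Y$ induces a bijection on isomorphism classes that respects direct sums. We write $|Y|$ for the number of indecomposable summands of $Y$.

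Write a pair as $N=\bigoplus_XX\otimes\Bbbk^{m_X}$, with pairwise non-isomorphic indecomposables $X$, called its *types*. Let $\operatorname{add}N$ consist of the summands of powers of $N$. We identify a linear functor $H$ on $\operatorname{add}N$ with the $\operatorname{End}N$-module $H(N)$. The simple functors are
$$S_X=\operatorname{Hom}(X,-)/\operatorname{rad}(X,-),\qquad S_X(N)=\Bbbk^{m_X}.$$
A decomposition of $Y$ gives a basis of $S_X(Y)$, with one vector for each copy of $X$.

For $y\in H(Y)$, put $\langle y\rangle=\operatorname{Hom}(Y,-)y$. This subfunctor is also generated by the components of $y$. Its radical is $\operatorname{rad}(Y,-)y$, and
$$\operatorname{length}\operatorname{top}\langle y\rangle\le |Y|.\tag{2.1}$$

**Definition 2.3.** Fix a vertex $v$ and a pair $N$. For $Y\in\operatorname{add}N$, set
$$W(Y)=(\operatorname{rad}P_Y)(v)/K_Y(v).$$
Let $\mathcal B$ be a finite nonempty set of subfunctors of $W$.

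1. An *extension* of $Y$ is a pair $Z$ with $P_Z=P_Y$ and $K_Z\supseteq K_Y$, where equality holds at all vertices smaller than $v$. Put $U_Z=K_Z(v)/K_Y(v)$.
2. The extension is *admissible* if $U_Z\cap G(Y)=0$ for all $G\in\mathcal B$.
3. Vectors of $W(Y)$ are *free* if they are linearly independent modulo $G(Y)$ for each $G\in\mathcal B$.
4. The triple $(v,N,\mathcal B)$ is a *stage* if
$$\operatorname{Hom}(Y,Z')=\operatorname{Hom}(Y,Y')\tag{2.2}$$
for all $Y,Y'\in\operatorname{add}N$ and all admissible extensions $Z'$ of $Y'$.

We use the same letter for a vector of $W(Y)$ and a representative. Freeness is an open condition. Adjoining free vectors to $K_Y$, together with any vectors of $\operatorname{rad}P_Y$ at vertices larger than $v$, gives an admissible extension.

At a stage, (2.2) shows that an admissible extension $Z$ determines the pair $Y=Y_Z$ that it extends. Moreover, every morphism $Z\to Z'$ of admissible extensions is also a morphism $Y_Z\to Y_{Z'}$. In particular, summands of admissible extensions are admissible extensions.

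**Lemma 2.4.**

1. *If $K_N$ is generated at vertices smaller than $v$, then $(v,N,\{0\})$ is a stage.*
2. *Let $Z$ be an admissible extension of $N$ at a stage, and let $H\subseteq W$ be a subfunctor. Obtain $N'$ by adjoining $U'=U_Z\cap H$ to $K_N$. Then $Z$ is an admissible extension of $N'$ at some stage $(v,N',\mathcal B')$, and*
$$\operatorname{End}N'=\{\varphi\in\operatorname{End}N\mid\varphi U'\subseteq U'\}.\tag{2.3}$$

*Proof.* (1) It suffices to check (2.2) at vertices smaller than $v$, where $K_{Z'}$ and $K_{Y'}$ agree.

(2) Equation (2.3) follows from (2.2). Every $Y'\in\operatorname{add}N'$ is an admissible extension of some $Y\in\operatorname{add}N$, obtained by adjoining a subspace $U_{Y'}\subseteq H(Y)$. Let $\mathcal B'$ consist of the functors
$$Y'\longmapsto(G(Y)+U_{Y'})/U_{Y'},\qquad G\in\mathcal B\cup\{H\}.$$
An extension $Z'$ of $Y'$ is admissible for $\mathcal B'$ exactly when it is an admissible extension of $Y$ satisfying $U_{Z'}\cap H(Y)=U_{Y'}$. This holds for $Z$.

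Let $Z'$ be such an extension, and let $\varphi:Y_1'\to Z'$ with $Y_1'\in\operatorname{add}N'$. By (2.2), $\varphi$ is a morphism $Y_1\to Y$. It therefore carries $U_{Y_1'}$ into $U_{Z'}\cap H(Y)=U_{Y'}$. Hence it is a morphism $Y_1'\to Y'$. ∎

**Definition 2.5.** A square scalar matrix has *width at most $w$* if, for each initial segment $I$ of its index set, its $I\times I^c$ and $I^c\times I$ submatrices have rank at most $w$.

For a matrix $x$ over $A$, place the row and column indices together in one linear order. Expanding the entries in a fixed basis of $A$ gives square scalar matrices on this index set. The *width* of $x$ is the maximum of their widths.

Forming direct sums does not increase the maximal width. Adding a map that factors through one $P_v$ increases the width by $O(1)$.

## 3 Consequences of tameness

Fix a stage. A *pencil* consists of a subfunctor $H\subseteq W$ and two morphisms $a,b:H\to S_B$, for some type $B$. Whenever a pencil is fixed, we add $\operatorname{Ker}a$ to $\mathcal B$. Enlarging $\mathcal B$ preserves (2.2).

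An *eigenvector* of an admissible extension $Z$, with *eigenvalue* $\lambda$, is a nonzero $u\in U_Z\cap H(Y_Z)$ with $bu=\lambda au$. Since $a$ is injective on this space, $Z$ has finitely many eigenvalues. By (2.2), they depend only on the isomorphism class of $P_Z/K_Z$.

**Lemma 3.1.** *Fix two pencils, possibly equal, and an integer $d$. Consider the points $(\lambda,\mu)$ such that some indecomposable admissible extension with at most $d$ generators has eigenvalue $\lambda$ for the first pencil and $\mu$ for the second. These points are not Zariski dense in $\Bbbk^2$.*

*Proof.* By tameness, the relevant modules occur in a family $(L_t)$ parametrized by finitely many lines. Up to isomorphism there are finitely many choices of $Y_Z$, and $K_Z$ ranges over Grassmannians. By Chevalley's theorem, the triples $(t,\lambda,\mu)$ realized by an admissible $Z$ with at most $d$ generators and $P_Z/K_Z\cong L_t$ form a constructible set. Its fibers over $t$ are finite, so its dimension is at most one. ∎

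**Lemma 3.2.** *Let $H\subseteq W$ be a subfunctor contained in no member of $\mathcal B$.*

1. *At most one simple functor is repeated in $\operatorname{top}H$, and its multiplicity is then two.*
2. *Suppose that $\operatorname{top}H$ has length $r+1$, and that $H$ is generated by $y_j\in H(X_j)$ for $1\le j\le r$ and $g\in H(X_1)$, where the types $X_j$ are distinct. Put $C=\bigoplus_jX_j$ and $u_\lambda=\sum_jy_j+\lambda g$. Then $\operatorname{rad}(C,-)u_\lambda=\operatorname{rad}H$ for generic $\lambda$.*

*Proof.* (1) Otherwise, coordinates on $\operatorname{top}H$ give pencils $(a,b)$ and $(a',b')$ that either belong to different types, or have $a=a'$ with $a,b,b'$ independent.

Let $Y$ contain one copy of each type occurring in $\operatorname{top}H$. Since $H(Y)$ generates $H$, a generic $u\in H(Y)$ is free. It has a nonzero top component of every type in $Y$, so it lies in no proper summand of $Y$. The extension obtained by adjoining $u$ is therefore indecomposable. Its eigenvalues $(bu/au,\,b'u/a'u)$ range over a dense set, contrary to Lemma 3.1.

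(2) Suppose the assertion fails. Then there are a type $X$ and $z\in(\operatorname{rad}H)(X)$ with $z\notin\operatorname{rad}(C,X)u_\lambda$ for generic $\lambda$. The components of $u_\lambda$ are independent in $\operatorname{top}H$. Hence $z\notin\langle u_\lambda\rangle$, and the top of $\langle u_\lambda\rangle+\langle z\rangle$ has length $r+1$.

Take the pencil given by the coordinates of $y_1$ and $g$. In $H(C\oplus C\oplus X)$, consider
$$c_1=(u_\lambda,0,z),\qquad c_2=(0,u_\mu,z).$$
For each $G\in\mathcal B$, some nonzero map from $H$ to a simple functor kills $G\cap H$. This map kills $z$, and it kills $u_\lambda$ for at most one $\lambda$. Thus $c_1,c_2$ are free for generic $(\lambda,\mu)$.

They span the two eigenspaces of the resulting extension. By Lemma 3.1 they lie in different indecomposable summands. Now (2.1) gives $2(r+1)\le|C\oplus C\oplus X|=2r+1$, a contradiction. ∎

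The next lemma says that later relations can be detached from a generic member of a one-parameter family.

**Lemma 3.3.** *Fix a pencil and $C,R\in\operatorname{add}N$. Let $u_\lambda\in H(C)$ depend affinely on $\lambda$ and satisfy $bu_\lambda=\lambda au_\lambda$. Suppose that the extension $C_\lambda$ of $C$ by $u_\lambda$ is indecomposable for generic $\lambda$. Let*
$$r_i=(r_i^C,r_i^R)\in(\operatorname{rad}P_{C\oplus R})(v_i),\qquad v_i\ge v,\quad1\le i\le k.$$
*Assume that, for some $\lambda$, the vector $u_\lambda$ and the $r_i$ with $v_i=v$ are free. Then for generic $\lambda$ the map*
$$\operatorname{Hom}(R,C)\longrightarrow\bigoplus_i(\operatorname{rad}P_C)(v_i)/K_{C_\lambda}(v_i),\qquad\alpha\longmapsto(\alpha r_i^R)_i,\tag{3.1}$$
*is surjective.*

*Proof.* We first show that the image contains $(r_i^C)_i$ for generic $\lambda$.

Put $s=k+1$ and take generic $\lambda_1,\dots,\lambda_s$. Extend $C^s\oplus R$ by the vectors $u^{(j)}$, equal to $u_{\lambda_j}$ on the $j$-th copy of $C$, and by
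$$\hat r_i=(r_i^C,\dots,r_i^C,r_i^R).$$
Call the result $Z$. Projecting onto the $j$-th copy of $C$ together with $R$, for each $j$, shows that the adjoined vectors at $v$ are free. Thus $Z$ is admissible.

The $\lambda_j$-eigenspace of $Z$ is spanned by $u^{(j)}$. Indeed, suppose that $\sum_lc_lu^{(l)}+\sum_id_i\hat r_i$ belongs to it. The same projection shows that $\sum_id_ir_i$ lies in $H$ and is killed by $b-\lambda_ja$. The extension of $C\oplus R$ by the $r_i$ has only finitely many eigenvalues, so all $d_i$ vanish. Then $c_l=0$ for $l\ne j$.

Decompose $Z$ into indecomposables. Each $u^{(j)}$ lies in a single summand $D_j$, and these summands are distinct by Lemma 3.1. Let $\nu(D)$ be the minimal number of homogeneous generators of $K_D/K_{Y_D}$. This number is additive, and $\nu(Z)\le s+k<2s$. Hence $\nu(D_j)=1$ for some $j$.

For this $j$, the module $K_{D_j}/K_{Y_{D_j}}$ is generated by $u^{(j)}$. The $j$-th coordinate projection is therefore a morphism $D_j\to C_{\lambda_j}$. The composite
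$$C_{\lambda_j}\longrightarrow Z\longrightarrow D_j\longrightarrow C_{\lambda_j}$$
fixes the class of $u_{\lambda_j}$. It is not nilpotent, so it is an automorphism. Thus the $j$-th inclusion splits.

The sets of parameters for which the $j$-th inclusion splits are constructible, are permuted by the symmetric group, and have dense union. So for generic parameters all the inclusions split. The $C_{\lambda_j}$ are pairwise non-isomorphic indecomposables, and hence $\bigoplus_jC_{\lambda_j}\to Z$ splits as well.

The first component of a retraction is the identity on the first copy of $P_C$ and zero on the other copies. Write its restriction to $P_R$ as $-\alpha$. Then $\alpha\in\operatorname{Hom}(R,C)$ by (2.2), and $r_i^C-\alpha r_i^R\in K_{C_{\lambda_1}}$. This proves the first claim.

If (3.1) were not generically surjective, a nonzero functional depending polynomially on $\lambda$ would annihilate its image. Replacing the $r_i^C$ by generic vectors preserves freeness and makes this functional nonzero on $(r_i^C)_i$. This contradicts the first claim. ∎

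**Proposition 3.4.** *Fix a pencil with values in $S_B$. Let $Y=X\oplus Y_1\in\operatorname{add}N$ with $X\cong B$, and let $e\in S_B(Y)$ be the vector belonging to $X$. Suppose that $g\in H(X)$ and $u\in H(Y)$ satisfy*
$$ag=0,\qquad bg=e,\qquad au=e,\qquad bu\in\Bbbk e.$$
*Let $r_i\in(\operatorname{rad}P_Y)(v_i)$ with $v_i\ge v$, and suppose that $u$ and the $r_i$ with $v_i=v$ are free. Put $T=\bigoplus_i(\operatorname{rad}P_X)(v_i)/K_X(v_i)$. Then there are $z\in(\operatorname{rad}P_X)(v)$ and $f_i\in A(v,v_i)$ with the following properties.*

1. *Every element of $T$ has the form $(\beta r_i+\gamma_iz)_i$, with $\beta\in\operatorname{Hom}(Y,X)$ and $\gamma_i\in A(v,v_i)$.*
2. *Every element of $T$ has the form $(\beta r_i+\gamma_iz+f_i\zeta)_i$, where in addition $\beta|_X=0$ and $\zeta\in(\operatorname{rad}P_X)(v)$.*

*Proof.* Among all $u$ satisfying the hypotheses, choose one for which $\operatorname{top}\langle u\rangle$ has minimal length.

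Change the decomposition of $Y_1$ so that those components of $u$ that are nonzero in $\operatorname{top}\langle u\rangle$ are independent there. The $X$-component is independent of the others because $au=e$. Let $C$ be the sum of the summands carrying these components, and let $R$ be the sum of the rest. Then $X$ is a summand of $C$, and $|C|=\operatorname{length}\operatorname{top}\langle u\rangle$. Moreover, $u=(u^C,\theta u^C)$ for some $\theta\in\operatorname{rad}(C,R)$.

Put $\sigma(c,r)=(c,r-\theta c)$. Write $bu=\lambda_0e$ and set $u_\lambda=u^C+(\lambda-\lambda_0)g$. For generic $\lambda$, the vector $\sigma^{-1}u_\lambda$ satisfies the hypotheses on $u$. By minimality and (2.1), $u_\lambda$ lies in no proper summand of $C$. Hence $C_\lambda$ is indecomposable.

Apply Lemma 3.3 to the vectors $\sigma r_i$, and fix a $\lambda$ for which (3.1) is surjective. Projection onto $X$ gives (1), with $z$ the $X$-component of $u_\lambda$.

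Surjectivity also gives $\alpha:R\to C$ such that $\pi=(1,-\alpha)\sigma:Y\to C$ satisfies $\pi r_i\equiv f_iu_\lambda\pmod{K_C}$ for suitable $f_i$. The restriction $\pi|_C=1+\alpha\theta$ is invertible. For $\beta$ as in (1), put $\delta=\beta|_C(\pi|_C)^{-1}$. Then $\beta-\delta\pi$ vanishes on $C$, and
$$\beta r_i\equiv(\beta-\delta\pi)r_i+f_i\,\delta u_\lambda\pmod{K_X}.$$
This proves (2). ∎

## 4 The case of tame posets

Let $Z=(P,K)$ be the pair of the input module $M$. We start with $N=(P,0)$ and visit the vertices in increasing order. At each vertex we apply Lemma 2.4(2) until $U:=U_Z$ is zero, and then pass to the next vertex by Lemma 2.4(1). Each application of Lemma 2.4(2) is a *step*. Throughout, we keep $N$ decomposed. At the end $N=Z$.

### 4.1 Selecting relations

**Definition 4.1.** A *flag* for $N$ is a list of homogeneous vectors $e_1,\dots,e_h$, with $e_p\in P_{X(p)}$ for a type $X(p)$, satisfying three conditions.

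- Each $e_p$ lies in a single generator.
- The $e_p$ with $X(p)=X$ form a basis of $P_X$.
- The spaces $F_p=\bigoplus_{i\le p}e_i\otimes\Bbbk^{m_{X(i)}}$ satisfy $(\operatorname{rad}\operatorname{End}N)F_p\subseteq F_{p-1}$.

For $N=(P,0)$, take bases adapted to the radical filtrations, with the deepest vectors first.

Let $W_p$ be the image of $F_p\cap(\operatorname{rad}P)(v)$ in $W$. If $W_p/W_{p-1}$ is nonzero, it is isomorphic to $S_{X(p)}$ and generated by $e_p$.

**Lemma 4.2.** *If $U\ne0$, the procedure below finds vectors $y_j\in W(X_j)$, $1\le j\le r$, in at most $2r$ rounds. They generate a subfunctor $L$ with top $\bigoplus_jS_{X_j}$ and with $U':=U\cap L\ne0$. The corresponding coordinates $a_j:L\to S_{X_j}$ satisfy the following.*

1. *Each $a_j$ is injective on $U'$.*
2. *There is at most one coincidence $X_i=X_j$ with $i\ne j$. If it occurs, every nonzero linear combination of $a_i,a_j$ is injective on $U'$.*
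3. *Each $y_j$ is either a flag vector or is called **modified**. In the latter case there are a pencil $(H,a,b)$ and $g\in H(X_j)$ with*
$$L\subseteq H,\quad a|_L=a_j,\quad b|_L\in\Bbbk a_j,\quad U\cap\operatorname{Ker}a=0,\quad ag=0,\quad bg=1.$$

*Proof.* We maintain a list $(y_j)$ generating $L$, and a subfunctor $H=L+W_p$ that meets $U$ nontrivially. We also maintain maps $a_j:H\to S_{X_j}$ that kill $W_p$, satisfy $a_j(y_l)=\delta_{jl}$, and satisfy (1) and (2) on $U\cap H$. Initially the list is empty and $p=h$. We stop when $U\cap L\ne0$.

In a round, find the least $q$ with $U\cap(L+W_q)\ne0$. Then $1\le q\le p$. Put $H'=L+W_q$, and let
$$b:H'\longrightarrow H'/(L+W_{q-1})\cong S_{X(q)}$$
be the projection. It is injective on $U\cap H'$ by minimality of $q$. Append $e_q$ to the list, with coordinate $b$, and replace $p$ by $q-1$. By Lemma 3.2(1), the new list has at most one coincidence of types.

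Suppose that $X(q)=X_i$ for an earlier entry $y_i$, and that $b-\lambda a_i$ has a nonzero kernel on $U\cap H'$ for some $\lambda$. Then replace the two entries $y_i,e_q$ by the single modified entry $y_i+\lambda e_q$, with coordinate $a_i$. The new $H$ is contained in $\operatorname{Ker}(b-\lambda a_i)$, and $H'/H$ is a quotient of $W_q/W_{q-1}$. So $H$ equals this kernel and meets $U$ nontrivially. The pencil $(H',a_i,b)$ and $g=e_q$ give (3).

The invariants hold after every round, and $p$ decreases, so the procedure terminates. It remains to show that no entry is modified twice. If $y_j$ were, then $L(X_j)$ would have codimension at least two in $W(X_j)$. Take $0\ne u\in U'$. Apply Proposition 3.4(1) to $Y=N\oplus N$, the vector $(u,0)$ and the single relation $r_1=(0,u)$, choosing the copy $X$ that belongs to $a_j(u,0)$. We obtain $W(X_j)=\langle u\rangle(X_j)+\Bbbk z$, a contradiction. ∎

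### 4.2 The normal form

If the types in Lemma 4.2 are distinct, choose any basis of $U'$, and regard each basis vector as a *chain* of length one.

Otherwise, renumber so that $X_1=X_2$. By Lemma 4.2(2) and Kronecker's classification of pencils, $U'$ has a basis consisting of *chains* $u_1,\dots,u_\ell$ with $a_2u_t=a_1u_{t+1}$. The vectors $a_1u_1,\dots,a_1u_\ell,a_2u_\ell$, taken over all chains, are linearly independent.

In both cases, choose bases of the spaces $\Bbbk^{m_X}$ containing all the $a_ju_t$. The copies of types that belong to the vectors $a_ju_t$ of one chain are its *constituents*. Different chains have disjoint sets of constituents. Put
$$u_t^0=\sum_jy_j\otimes a_ju_t.$$

**Lemma 4.3.** *There is $\rho\in\operatorname{rad}\operatorname{End}N$ with $(1+\rho)u_t^0=u_t$ for all vectors of all chains.*

*Proof.* We have $u_t-u_t^0\in\operatorname{rad}L$, and we may treat each chain separately. If the types are distinct, then $\langle u_1^0\rangle=L$, and the assertion follows.

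Suppose that $X_1=X_2$. We show that $\rho\mapsto(\rho u_t^0)_t$ maps onto $(\operatorname{rad}L)^\ell$. Let functionals $\xi_1,\dots,\xi_\ell$ annihilate its image. Put $C=\bigoplus_{j\ne2}X_j$ and $y_\lambda=\sum_{j\ne2}y_j+\lambda y_2$.

Given $\rho_0\in\operatorname{rad}(C,N)$, let $\rho$ act by $\lambda^t\rho_0$ on the copies $a_ju_t$ with $j\ne2$, and by $\lambda^{\ell+1}\rho_0$ on the copy $a_2u_\ell$. Then $\rho u_t^0=\lambda^t\rho_0y_\lambda$. Lemma 3.2(2) gives $\sum_t\lambda^t\xi_t=0$ for generic $\lambda$. Hence all $\xi_t$ vanish. ∎

We transform $Z$ by $(1+\rho)^{-1}$, and adjoin the $u_t^0$ to $N$ to obtain $N'$. Each chain joins its constituents into one pair $Y_\ell$, which depends only on the length $\ell$.

**Lemma 4.4.** *The $Y_\ell$ that occur, together with the types having unused copies, are pairwise non-isomorphic indecomposables. A flag for $N'$ is obtained by replacing each $e_p$ by its copies in the $Y_\ell$, in order of decreasing $\ell$, followed by its unused copy if there is one.*

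*Proof.* By (2.3), an endomorphism of $N'$ induces an endomorphism of the quiver representation formed by $U'$, the spaces $\Bbbk^{m_X}$ and the maps $a_j$. This representation is a direct sum of representations $\Gamma_\ell$, one for each chain, and of one-dimensional representations belonging to the unused copies. Assign length zero to the latter.

We have $\operatorname{End}\Gamma_\ell=\Bbbk$, and $\Gamma_\ell$ has no nonzero map to a summand of smaller length. When $X_1=X_2$, these are the standard properties of preprojective Kronecker modules. Otherwise they are immediate.

Let $J\subseteq\operatorname{End}N'$ consist of the maps that induce zero between summands of equal length. Modulo $\operatorname{rad}\operatorname{End}N$, these maps strictly increase length, so $J$ is a nilpotent ideal. A complement to $J$ is the product of the matrix algebras acting on the multiplicities of the listed pairs. This proves the first assertion and identifies $J$ with the radical.

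Finally, $J$ maps a copy of $e_p$ into the span of $F_{p-1}$ and the copies of $e_p$ in longer chains. This proves the second assertion. ∎

### 4.3 Presentations of small width

Record the adjoined vectors $u_t^0$ as the columns of a presentation matrix $x$, whose rows are the generators. Changes of basis in the $\Bbbk^{m_X}$ are applied to $Z$ and leave $x$ unchanged. Thus $x$ only acquires new columns.

A *piece* is a copy of a type occurring at some step, identified with its submatrix of $x$. Any two pieces are nested or disjoint. A piece is *marked* if it becomes a constituent $a_ju_t$ with $y_j$ modified. A new column meets each unmarked constituent in a single generator.

A submatrix of $x$ is *closed* if its columns vanish on all the other rows. Every piece is closed.

**Lemma 4.5.** *Let $X$ be a piece marked at the vertex $v$. Take a closed submatrix containing $X$, and optionally delete the rows and columns of a piece contained in $X$. Write the result as*
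$$\begin{bmatrix}x_1&\eta\\0&x_2\end{bmatrix},$$
*where $x_1$ comes from $X$. Choose a generic $z:P_v\to\operatorname{rad}P_X$. Choose generic maps $f,f'$ to $P_v$, supported on the columns adjoined at or after the step that marked $X$. After restriction to the retained rows and columns, the equation*
$$\eta=\alpha x_2+x_1\beta+z\gamma+\zeta f+\zeta'f'\tag{4.1}$$
*has a solution in morphisms $\alpha,\beta,\gamma,\zeta,\zeta'$ of projective modules.*

*Proof.* First take the whole matrix. Consider the stage at which $X$ was marked, and write its pair as $N=X\oplus Y_1$. Call the columns adjoined from that step onward *later* columns.

By (2.3), all subsequent transformations of $Z$ are automorphisms of this $N$. The later columns at $v$ are therefore free at this stage, also after adding the kernel of $a$ from Lemma 4.2(3) to $\mathcal B$.

Apply Proposition 3.4(2), where $u$ is the column that marked $X$ and the $r_i$ are the other later columns. Let $f'$ be the coordinate map of $u$, and let $\alpha$ range over $\operatorname{Hom}(Y_1,X)$. Then $\alpha x_2+z\gamma+\zeta f+\zeta'f'$ takes arbitrary values in $\operatorname{rad}P_X/K_X$ on the later columns. Here $\gamma$ is supported on these columns. Surjectivity is an open condition, so the same holds for generic $z,f,f'$.

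On the earlier columns outside $X$, the map $\eta$ vanishes and $\alpha x_2$ has image in $K_X$. The remaining difference therefore factors as $x_1\beta$.

The equation restricts to a closed submatrix, because its columns vanish on the omitted rows. It also survives deletion of a piece inside $X$, because the columns of that piece vanish on the retained rows. ∎

Surjectivity in this proof is witnessed by a minor of degree $O(n)$ in $z,f,f'$. Random coordinates from a sufficiently large set of $O(n)$ field elements therefore succeed with probability at least $1/2$. If (4.1) has no solution, we choose again.

**Proposition 4.6.** *Let $x_Y$ be a piece with $s$ rows and columns in total. With $s^\omega(\log n)^{O(1)}$ expected operations, one can find invertible $\sigma,\tau$ and an order of the indices for which $\sigma x_Y\tau$ has width $O(\log^2n)$.*

*Proof.* We assemble $x_Y$ by three operations:

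- taking a direct sum;
- adjoining one row or column;
- joining $x_1$ and $x_2$ as in Lemma 4.5.

Suppose that the inputs have been transformed to width $w\ge1$. After each operation we can reach width $w+O(1)$. For the first two operations this is immediate. For the third, solve (4.1) in the transformed bases by Lemma A.1. Row and column operations then remove $\alpha x_2+x_1\beta$, leaving a block that factors through $P_v^3$. An operation on a matrix of size $t$ costs $O((tw)^\omega)$ in expectation.

Matrices at the same depth of an assembly have disjoint index sets. It therefore suffices to give an assembly of depth $O(\log^2s)$.

For a piece $Y$, define a graph $T(Y)$. Its vertices are the maximal marked pieces properly contained in $Y$, together with the rows and columns outside them. Join each column to the rows and marked pieces in which it has entries.

The graph $T(Y)$ is a tree. Indeed, the columns of a chain and their constituents form a tree. In it, each unmarked constituent $X$ is replaced by $T(X)$, and each column meeting $X$ is joined to exactly one vertex of $T(X)$.

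*Closed subtrees.* Call a subtree closed if it contains all neighbors of its columns. It then defines a closed submatrix. Choose a vertex $c$ whose removal leaves components with at most half of the vertices each.

If $c$ is a column, these components are closed. Take their direct sum and adjoin $c$.

Otherwise, each component contains exactly one column adjacent to $c$, and deleting that column leaves closed subtrees. Assemble each component from these subtrees and that column, and take the direct sum of the components. Then adjoin $c$, using the second operation if $c$ is a row and the third if it is a marked piece.

Thus a closed subtree is assembled from its marked vertices in depth $O(\log s)$. The same holds after deleting one marked vertex.

*Nested marked pieces.* The proper marked pieces of $Y$ of size greater than $s/2$ form a chain. Write it as
$$\varnothing=X_0\subset X_1\subset\dots\subset X_{m-1}\subset X_m=Y.$$
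For $i<l<j$, the third operation joins $X_l\setminus X_i$ and $X_j\setminus X_l$ to give $X_j\setminus X_i$. Choosing $l$ in the middle reduces the problem, in depth $O(\log s)$, to the matrices $X_{i+1}\setminus X_i$.

Each of these is given by $T(X_{i+1})$, with the vertex $X_i$ deleted when $i>0$. All its remaining marked vertices have size at most $s/2$. The depth therefore satisfies $D(s)\le D(s/2)+O(\log s)$, as required. ∎

### 4.4 The decomposition theorem

**Theorem 4.7.** *Over a fixed tame triangular algebra, a module of dimension $n$ can be decomposed into powers of pairwise non-isomorphic indecomposables, with an explicit isomorphism, using $\tilde O(n^{\omega+1})$ expected field operations and $O(n)$ root requests of degree $O(n)$. The output is always correct. The same bounds hold for comparing all multiplicities of two modules.*

*Proof.* We have $\dim P=O(n)$, and each step adjoins at least one relation. Hence there are $O(n)$ steps. At the end, $N$ is the image of the original pair $Z$ under a known automorphism of $P$. Lemma 4.4 gives the required decomposition.

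A step with $r$ list entries reduces $|N|$ by at least $r-1$. By Lemma 4.2, there are therefore $O(n)$ rounds altogether. Proposition 4.6 supplies presentations of small width for $N$ and $N'$ in $\tilde O(n^\omega)$ operations per step.

*Cost of a round.* For $y\in W(X)$, the space $\langle y\rangle(N)$ consists of the classes of the vectors $\alpha y$ with $\alpha x_X=x_N\beta$. Lemma A.1 computes it in $\tilde O(n^\omega)$ operations. The index $q$ is found by binary search and rank computations.

To find an eigenvalue, consider the partial linear map $u\mapsto u'$ on $U\cap H'$ defined by $bu=a_iu'$. Repeated squaring computes the stable domain of its powers with $O(\log n)$ matrix operations. This domain contains all eigenvectors, and the partial map is an endomorphism of it. If the domain is nonzero, compute the characteristic polynomial [KG] and request one root. Thus a round costs $\tilde O(n^\omega)$.

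*Cost of normalization.* When $X_1=X_2$, let $D_j$ be the domain of the $j$-th power of $a_1^{-1}a_2$ on $U'$. These spaces decrease to zero, and the map induces injections $D_j/D_{j+1}\to D_{j-1}/D_j$. Extending bases from the largest $j$ downward gives the chains with $O(\dim U')$ matrix operations. The dimensions of the spaces $U'$ sum to $O(n)$ over all steps.

The matrix $x_{N'}$ is known before $\rho$ is computed. Using Lemma A.1, solve
$$\rho x_{N'}-x_N\beta=\eta,$$
where $\eta$ is zero on the old columns and equals $u_t-u_t^0$ on the new ones. A solution exists by Lemma 4.3. Set $\rho$ equal to zero on the unused copies. It is then radical, because its action on the multiplicity spaces kills every $a_ju_t$. Solving this system and transforming $Z$ cost $\tilde O(n^\omega)$. This proves the bound.

Finally, to compare $M$ and $M'$, decompose $M\oplus M'$ and keep track of the projection onto $M$. Its rank on $F_p/F_{p-1}\cong S_{X(p)}(N)$ is the multiplicity in $M$ of the module belonging to $X(p)$. Its corank is the multiplicity in $M'$. ∎

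## 5 The case of wild posets

### 5.1 Linear matrix equations

**Theorem 5.1.** *Fix a wild algebra $A$ and $c\ge1$. From $n\times n$ matrices $A_i,B_i,C$, one can construct in $O(n^2)$ operations two $A$-modules of dimension $O(n)$ that are isomorphic if and only if $\sum_{i=1}^cA_iXB_i=C$ is solvable.*

*Proof.* Consider the Kronecker quiver with arrows $0,\dots,c$. Define representations $R:\Bbbk^n\to\Bbbk^n$ and $S:\Bbbk^{cn}\to\Bbbk^n$ by
$$R_0=0,\qquad R_i=B_i,\qquad S_0=[A_1\ \cdots\ A_c],\qquad S_i=\operatorname{pr}_i\quad(i\ge1).$$
Let $0\to S\to E\to R\to0$ have off-diagonal block $C$ at arrow $0$ and zero at the other arrows. It splits exactly when there are $X,Y_1,\dots,Y_c$ with $Y_i=XB_i$ and $\sum_iA_iY_i=C$.

Splitting is equivalent to $E\cong S\oplus R$. Indeed, such an isomorphism makes $\operatorname{Hom}(R,E)\to\operatorname{Hom}(R,R)$ surjective by a dimension count. Now apply the fixed tensor functor of Definition 2.1 to $E$ and $S\oplus R$. ∎

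### 5.2 Interval multiplicities over a 2D-grid

In this subsection $\Bbbk$ is arbitrary. An *interval* of a poset is a nonempty connected convex subset $J$. The module $V_J$ is $\Bbbk$ on $J$, with identity maps, and zero elsewhere.

Let $M$ be given by a presentation with at most $n$ generators and relations. After discarding coordinates that occur in no grade, we may take the grid to be $\{1,\dots,n\}^2$. Extend $M$ by zero to $\mathbb Z^2$, adding two relations per generator. The kernel algorithm of [LW] gives, in $O(n^3)$ operations, a free resolution
$$0\longrightarrow F_2\longrightarrow F_1\longrightarrow F_0\longrightarrow M\longrightarrow0\tag{5.1}$$
of total rank $O(n)$.

List the grid points as $p_1,\dots,p_{n^2}$, taking the columns from left to right and each column from top to bottom. Let $G_k$ be the full subposet on the first $k$ points. For $J\subseteq G_k$, put $m_k(J)=d_{M|G_k}(V_J)$ if $J$ is an interval of $G_k$, and $m_k(J)=0$ otherwise.

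**Lemma 5.2.** *Each value $m_k(J)$ can be computed in $O(n^\omega)$ operations.*

*Proof.* We first derive an injective copresentation from (5.1), by the duality also used in [BLL, Le]. Let $V_\bullet$ be the complex of vector spaces obtained by forgetting the grades. For $p=(s,t)$, let $V'$ and $V''$ be spanned by the basis elements whose first coordinate is at most $s$, and whose second coordinate is at most $t$, respectively.

The complexes $V',V'',V$ are exact, because $M$ vanishes at $(s,n+1)$, $(n+1,t)$ and $(n+1,n+1)$. Two connecting maps give a natural isomorphism
$$M(p)=H_0(V'\cap V'')\cong H_2\bigl(V/(V'+V'')\bigr).\tag{5.2}$$
As $p$ varies, a basis element of grade $g$ contributes to this quotient the injective module supported on $\{p\mid p\le g-(1,1)\}$. We thus obtain a copresentation of size $O(n)$. At any one point, (5.2) is computed in $O(n^\omega)$ operations.

The intersection of $G_k$ with a principal up-set or down-set is empty or principal. Restriction to $G_k$ therefore preserves projectives and injectives. Since $V_J$ has pointwise dimension at most one, both $\operatorname{Hom}(M|G_k,V_J)$ and $\operatorname{Hom}(V_J,M|G_k)$ are kernels of matrices of size $O(n)$.

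As $\operatorname{End}V_J=\Bbbk$, the multiplicity is the rank of the composition pairing between these two spaces. Evaluate this pairing at one point of $J$, using (5.2). Checking that $J$ is an interval takes $O(n^2)$ time. ∎

Let $J\subseteq G_k$ have indicator function $\chi$, extended by zero, and write $p_k=(s,t)$. We say that $J$ *turns at $k$* if
$$\chi(s,t)-\chi(s-1,t)-\chi(s,t+1)+\chi(s-1,t+1)\ne0.$$
A *seed* is a pair $(k,J)$ such that $J$ turns at $k$ and $m_k(J)>0$.

**Lemma 5.3.**

1. *For nonempty $J\subseteq G_{k-1}$, we have $m_k(J)+m_k(J\cup\{p_k\})\le m_{k-1}(J)$.*
2. *For fixed $k$, the sum of $m_k(J)$ over all seeds $(k,J)$ is at most the number of basis elements of (5.1) of grade $p_k+(0,1)$.*

*Proof.* (1) Comparable points of $G_k$ are joined within $G_k$ by monotone unit steps. The point $p_k=(s,t)$ has at most two neighbors, namely $(s-1,t)$ and $(s,t+1)$. A convex set containing both also contains $(s-1,t+1)$. So deleting $p_k$ from an interval leaves an interval of $G_{k-1}$ or the empty set. Now restrict a decomposition of $M|G_k$.

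(2) Consider the Koszul complex
$$M(s-1,t)\longrightarrow M(s,t)\oplus M(s-1,t+1)\longrightarrow M(s,t+1).$$
It depends additively on $M|G_k$. Each summand $V_J$ that turns at $k$ has nonzero Euler characteristic, so it contributes at least one dimension of homology. This homology is $\operatorname{Tor}(\Bbbk,M)$ in grade $(s,t+1)$, whose dimension is bounded as stated by (5.1). ∎

**Theorem 5.4.** *All intervals $I$ with $d_M(V_I)>0$, and their multiplicities, can be computed deterministically in $O(n^{\omega+1}\log n)$ operations. The same bound holds for the homology of a one-critical bifiltration with $n$ simplices.*

*Proof.* For $J\subseteq G_{k-1}$, at most one of $J$ and $J\cup\{p_k\}$ does not turn at $k$. Call it the *straight continuation* of $J$. An iterated straight continuation is computed in $O(n^2)$ time.

First test the singletons $\{p_k\}$ at the $O(n)$ indices allowed by Lemma 5.3(2). For each seed $(k,J)$ found, consider the multiplicities of its successive straight continuations, taking the value zero once no continuation exists. This sequence is nonincreasing by Lemma 5.3(1), so it drops at most $m_k(J)$ times. Locate the drops by binary search. At each drop, test the two extensions of the preceding set, and record those that are seeds.

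We show by induction on $k$ that every seed $(k,J)$ is found. If $J^-=J\cap G_{k-1}$ is empty, then $J$ is one of the singletons tested. Otherwise, $J^-$ is an iterated straight continuation of its restriction at the last index where it turned. That restriction is an earlier seed. Since $m_k(J)>0$, Lemma 5.3(1) forces a drop at $k$ in the sequence of this seed. Hence $J$ is tested.

In the same way, every interval summand of $M$ is the straight continuation of a seed up to the index $n^2$. We output these continuations whenever their multiplicity is positive.

By Lemma 5.3(2), the multiplicities of all seeds sum to $O(n)$. We therefore use $O(n\log n)$ evaluations, and Lemma 5.2 gives the bound. For a bifiltration, first compute a presentation of size $O(n)$ in $O(n^3)$ operations [LW]. ∎

## 6 Examples

**Example 6.1.** Take the poset with $1,2<3,4$. Let all four spaces be $\Bbbk^m$, let the map $1\to4$ be an invertible matrix $T$, and let the other three maps be identities.

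At vertex $3$, the algorithm joins the generators into $m$ copies of one piece $X$. At vertex $4$, the space $W(X)$ has a basis $e,e'$, and
$$U=\{e\otimes w-e'\otimes Tw\mid w\in\Bbbk^m\}.$$
The selection produces a modified entry $e-\lambda e'$, up to a scalar, where $\lambda$ is an eigenvalue of $T$. Later steps attach the generalized eigenvectors. The final pieces correspond to the Jordan blocks of $T$.

**Example 6.2.** The $5\times2$ and $3\times3$ grids are tame, while the $6\times2$ grid is wild [BBOS]. The $5\times2$ and $6\times2$ grids are used in [AL] to illustrate essential covers of individual intervals. Over the $5\times2$ grid, Theorem 4.7 gives every indecomposable summand, including those that depend on a parameter. Over the $6\times2$ grid, the isomorphism problem contains the matrix equations of Theorem 5.1, but Theorem 5.4 still gives the whole interval-decomposable part.

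## Appendix A. Nested dissection

**Lemma A.1.** *Fix $c$, and let $L_{ij},R_{ij}$ be $s\times s$ matrices of width at most $w$, where $w\ge1$. Consider the system*
$$\sum_{j=1}^c(L_{ij}\Phi_j+\Phi_jR_{ij})=C_i\qquad(1\le i\le c),$$
*in which specified entries of the $\Phi_j$ may be required to vanish. In $O((sw)^\omega)$ operations one can decide solvability, find a solution if there is one, and compute the affine space of tuples of first columns of solutions.*

*Proof.* Let $L$ have width at most $w$, and let the rows of $O_i$ be a basis of the row space of $L[{\ge}i,{<}i]$. Then $O_i$ has at most $w$ rows, and for suitable $T_i,b_i,d_i$ we have
$$O_{i+1}=[\,T_iO_i\ \ b_i\,],\qquad L[i,{<}i]=d_iO_i.$$
Updating a rank factorization computes these data in $O(s^2w^2)$ operations.

For a vector $\varphi$, introduce unknowns $h_i=O_i\varphi_{<i}$. They are determined by $h_{i+1}=T_ih_i+b_i\varphi_i$. The strictly lower part of $L$ contributes $d_ih_i$ to the $i$-th entry of $L\varphi$. Treat the upper part and right multiplication in the same way. The system now has $O(w)$ unknowns and equations at each point of an $s\times s$ grid, and each equation involves only its own point and the neighboring ones.

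Subdivide the grid dyadically. For each square, compute the affine space of values, within distance one of its boundary, that extend to a solution of the equations in the square. For a square of side $t$, this space is obtained from those of its four children by elimination on $O(tw)$ unknowns. The total cost is
$$\sum_{t=1,2,4,\dots}(s/t)^2\,O((tw)^\omega)=O((sw)^\omega).$$
The first columns lie on the outer boundary, and back substitution gives a full solution. ∎

Equations between matrices over $A$ take this form after expansion in a basis of $A$ and padding by zeros. The coefficient matrices of $z,f,f'$ in (4.1) have rank at most one. To read off a vector $\alpha y$, introduce an unknown equal to $\alpha$ times the matrix with first column $y$ and all other columns zero.

## References

[AL] H. Asashiba, E. Liu, *Interval multiplicities of persistence modules*, arXiv:2411.11594.

[ANY] H. Asashiba, K. Nakashima, M. Yoshiwaki, *Decomposition theory of modules: the case of Kronecker algebra*, Japan J. Indust. Appl. Math. 34 (2017).

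[BBOS] U. Bauer, M. B. Botnan, S. Oppermann, J. Steen, *Cotorsion torsion triples and the representation theory of filtered hierarchical clustering*, Adv. Math. 369 (2020).

[BLL] U. Bauer, F. Lenzen, M. Lesnick, *Efficient two-parameter persistence computation via cohomology*, SoCG 2023.

[CB] W. Crawley-Boevey, *On tame algebras and bocses*, Proc. London Math. Soc. 56 (1988).

[CIK] A. Chistov, G. Ivanyos, M. Karpinski, *Polynomial time algorithms for modules over finite dimensional algebras*, ISSAC 1997.

[DJK] T. K. Dey, J. Jendrysiak, M. Kerber, *Decomposing multiparameter persistence modules*, arXiv:2504.08119.

[DKM] T. K. Dey, W. Kim, F. Mémoli, *Computing generalized rank invariant for 2-parameter persistence modules via zigzag persistence and its applications*, arXiv:2111.15058.

[DL] T. K. Dey, M. Lavrenko, *Decomposing persistence modules efficiently in theory and practice*, arXiv:2612.00575.

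[DM1] P. Dowbor, A. Mróz, *The multiplicity problem for indecomposable decompositions of modules over a finite-dimensional algebra. Algorithms and a computer algebra approach*, Colloq. Math. 107 (2007), 221–261.

[DM2] P. Dowbor, A. Mróz, *The multiplicity problem for indecomposable decompositions of modules over domestic canonical algebras*, Colloq. Math. 111 (2008), 221–282.

[Dr] Yu. A. Drozd, *Tame and wild matrix problems*, in Representation Theory II, Lecture Notes in Math. 832, 1980.

[DX] T. K. Dey, C. Xin, *Generalized persistence algorithm for decomposing multiparameter persistence modules*, J. Appl. Comput. Topol. 6 (2022).

[EG] Y. Eidelman, I. Gohberg, *On a new class of structured matrices*, Integral Equations Operator Theory 34 (1999).

[Ge] A. George, *Nested dissection of a regular finite element mesh*, SIAM J. Numer. Anal. 10 (1973).

[GNRSV] P. Gabriel, L. A. Nazarova, A. V. Roiter, V. V. Sergeichuk, D. Vossieck, *Tame and wild subspace problems*, Ukr. Mat. Zh. 45 (1993), 313–352.

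[KG] W. Keller-Gehrig, *Fast algorithms for the characteristic polynomial*, Theoret. Comput. Sci. 36 (1985).

[KM] E. Kushilevitz, Y. Mansour, *Learning decision trees using the Fourier spectrum*, SIAM J. Comput. 22 (1993).

[KR] M. Kerber, F. Russold, *Representing two-parameter persistence modules via graphcodes*, arXiv:2503.07368.

[Le] F. Lenzen, *Computing flat-injective presentations of multiparameter persistence modules*, arXiv:2401.06008.

[LW] M. Lesnick, M. Wright, *Computing minimal presentations and bigraded Betti numbers of 2-parameter persistent homology*, SIAM J. Appl. Algebra Geom. 6 (2022).

[MMS] N. Milosavljević, D. Morozov, P. Škraba, *Zigzag persistent homology in matrix multiplication time*, SoCG 2011.

[Ro] W. E. Roth, *The equations $AX-YB=C$ and $AX-XB=C$ in matrices*, Proc. Amer. Math. Soc. 3 (1952).

[Se] V. V. Sergeichuk, *Canonical matrices for linear matrix problems*, Linear Algebra Appl. 317 (2000), 53–102.

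[Si] V. Simoncini, *Computational methods for linear matrix equations*, SIAM Rev. 58 (2016).

[SS] D. Simson, A. Skowroński, *Elements of the Representation Theory of Associative Algebras*, vol. 3, Cambridge University Press, 2007.
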